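\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\x}{\times}
\newcommand{\bd}{\partial}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\can}{\mathrm{can}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Rigidity of exact $\Gtwo$-structures with a circle symmetry]
{Topological rigidity of exact $\Gtwo$-structures\\ with a circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

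\begin{abstract}
We prove that a $7$-manifold with an exact $\Gtwo$-structure which is asymptotic to flat $\RR^7$,
and is invariant under a circle fixing an associative plane at infinity, is diffeomorphic to $\RR^7$.
We also prove that no manifold carries an exact $\Gtwo$-structure which is asymptotic to the cone over
the nearly K\"ahler $S^3\x S^3$ and is invariant under a Hopf circle. Both results persist when the cone is
deformed through invariant closed cones, and they apply to shrinking and expanding Laplacian solitons.
The same method shows that closed $\Gtwo$ forms violate the equivariant relative $h$-principle.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A $\Gtwo$-structure on a $7$-manifold $M$ is given by a $3$-form $\varphi$ whose stabilizer at each point
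is the compact Lie group $\Gtwo$. The structure is {\em closed} if $d\varphi=0$, and it is {\em exact} if
$\varphi=d\eta$ for some $2$-form $\eta$. The known compact manifolds with holonomy $\Gtwo$ are obtained by
perturbing closed $\Gtwo$-structures, so one would like to understand what the equation $d\varphi=0$
alone says about the topology of~$M$.

Much of the work on this question consists of examples. Fern\'andez, Fino, Kovalev and Mu\~noz \cite{FFKM}
resolved an orbifold to obtain a compact formal manifold with $b_1=1$ that has closed $\Gtwo$-structures
but no torsion-free ones. Mart\'{\i}n-Merch\'an \cite{MM} constructed compact examples which pass the known
topological tests for holonomy~$\Gtwo$. Whether $S^7$ has a closed $\Gtwo$-structure is an open problem
(see \cite{FinoFowdar}). Donaldson \cite{Donaldson} posed the corresponding existence and uniqueness
problems on manifolds with boundary, with the $3$-form prescribed on the boundary.

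The neighbouring geometries suggest two opposite answers. Coclosed $\Gtwo$-structures satisfy an $h$-principle,
by Crowley and Nordstr\"om \cite{CN}, and so do closed $3$-forms of split $\Gtwo$ type, by Mayther \cite{Mayther}.
For these structures the differential equation puts no restriction on the manifold. Symplectic forms behave
differently. By a theorem of Eliashberg, Floer and McDuff \cite{McDuff}, which builds on Gromov's work
\cite{Gromov}, an exact symplectic manifold that agrees with $\RR^{2n}$ outside a compact set is
diffeomorphic to~$\RR^{2n}$.

In this paper we prove a theorem of the second kind for exact $\Gtwo$-structures with a circle symmetry.
On a compact manifold such structures do not exist, by an application of Stokes' theorem (see \cite{PR}),
and so we consider manifolds with a conical end. Let the circle act on $\RR^7$ preserving the flat $\Gtwo$ form
and fixing an associative $3$-plane. We show that a manifold with an invariant exact $\Gtwo$ form asymptotic
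to $\RR^7$ is diffeomorphic to $\RR^7$, and that the fixed set of the circle is acyclic
(Theorem~\ref{th:flat}). Next, we show that no invariant exact $\Gtwo$ form is asymptotic to the cone over the
nearly K\"ahler $S^3\x S^3$ with a Hopf action (Theorem~\ref{th:S3S3}). In both theorems the convergence at
infinity is only required to be $C^0$, with no rate, and the cone may be replaced by any cone which is joined
to it by a path of invariant closed $\Gtwo$ cones.

For torsion-free structures, uniqueness results for asymptotically conical manifolds were obtained by
Karigiannis and Lotay \cite{KL} from elliptic deformation theory. Here there is no elliptic equation and no
assumption on the curvature. We use instead that the quotient of a closed $\Gtwo$-structure by a free circle
action is symplectic, as observed by Apostolov and Salamon \cite{AS} (see also \cite{Fowdar}). That a fixed
associative $3$-fold should be viewed as a Lagrangian in the quotient goes back to the work of Atiyah and Witten
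\cite{AW}; an explicit case is worked out in \cite{ABS}. We prove that exactness excludes all other
non-isolated singularities of the orbit space (Lemma~\ref{lem:isotropy}), that the symplectic form can be
smoothed along the fixed set so that the latter becomes an exact Lagrangian (Proposition~\ref{prop:local}), and
that this Lagrangian has Maslov class zero (Lemma~\ref{lem:maslov}). The rigidity then comes from theorems on
symplectic fillings due to Gironella and Zhou \cite{GZ}, Kim and Kwon \cite{KimKwon}, and Kwon and Oba \cite{KwonOba}.

Finally, we give two applications. Shrinking and expanding Laplacian solitons are exact, so both theorems apply
to them (Corollary~\ref{cor:solitons}). We also exhibit infinitely many manifolds with a circle action which
have invariant $\Gtwo$ forms that are standard at infinity, but no closed ones in any cohomology class
(Proposition~\ref{prop:hprinciple}).

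These results fall short of the main problems mentioned above. The symmetry is used throughout the proofs.
We do not decide whether $S^7$ has a closed $\Gtwo$-structure, nor whether Theorems \ref{th:flat}
and~\ref{th:S3S3} hold without the circle action.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Closed $\Gtwo$ forms and conical ends}\label{sec:cones}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix the notation, and we reduce the study of asymptotically conical exact forms to that of
forms which are conical outside a compact set. For the linear algebra we refer to \cite{Bryant,Donaldson}.

On $\RR^7=\RR^3\x\CC^2$, with coordinates $(y_1,y_2,y_3,z_1,z_2)$, let
\begin{equation}\label{eqn:phi0}
 \varphi_0=dy_1\wedge dy_2\wedge dy_3+\sum_{j=1}^3 dy_j\wedge\omega_j,
\end{equation}
where $\omega_1=\frac i2(dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2)$ and $-\omega_2+i\omega_3=dz_1\wedge dz_2$.
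A {\em $\Gtwo$ form} on a $7$-manifold is a $3$-form which is linearly equivalent to $\varphi_0$ at each point.
This is an open condition, and a $\Gtwo$ form determines a Riemannian metric. We shall use two standard facts.
\begin{itemize}
\item[(F1)] For $v\neq0$, the kernel of $v\hook\varphi_0$ is $\RR v$. The hyperplane $v^\perp$ has a natural
complex structure compatible with $v\hook\varphi_0$, and $\varphi_0|_{v^\perp}$ is the real part of a non-zero
$(3,0)$-form $\Omega$.
\item[(F2)] The diagonal matrices of $\SU(3)$, acting on $\RR\oplus\CC^3$, form a maximal torus of~$\Gtwo$.
Hence the subspace fixed by an element $g\neq1$ of $\Gtwo$ has dimension $1$ or $3$. In the second case it is
associative, so $\varphi_0$ restricts to a volume form on it.
\end{itemize}

The circle acts on $\RR^7$, preserving $\varphi_0$, by
\begin{equation}\label{eqn:action}
 e^{i\theta}\cdot(y,z_1,z_2)=(y,e^{i\theta}z_1,e^{-i\theta}z_2).
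\end{equation}
This action fixes $\RR^3$ and is free elsewhere. Its orbits in $\CC^2$ are the fibers of the Hopf map
\begin{equation}\label{eqn:hopf}
 p=(p_1,p_2,p_3)=\Big(\tfrac12\big(|z_2|^2-|z_1|^2\big),\ \mathrm{Im}(z_1z_2),\ \mathrm{Re}(z_1z_2)\Big),
\end{equation}
which is a submersion away from the origin. We write $K$ for the vector field generating a circle action.
For \eqref{eqn:action} one has $K\hook\omega_j=dp_j$, and therefore
\begin{equation}\label{eqn:flatquotient}
 K\hook\varphi_0=\sum_{j=1}^3 dp_j\wedge dy_j .
\end{equation}
Thus $(y,p)$ identifies $\RR^7/S^1$ with the standard symplectic $\RR^6=T^*\RR^3$, and it identifies the fixed
set with the zero section.

\begin{definition}\label{def:cone}
Let $N$ be a closed $6$-manifold with a circle action. A {\em cone form} on $N$ is an invariant $2$-form $\omega$
such that $\varphi_\omega=d(r^3\omega)$ is a $\Gtwo$ form on $(0,\infty)\x N$. Two cone forms are
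{\em homotopic} if they are joined by a smooth path of cone forms.
\end{definition}

By Cartan's formula, every invariant closed $\Gtwo$ form on $(0,\infty)\x N$ which is homogeneous of degree $3$
is of this type. In particular, $\varphi_0$ defines a cone form on $S^6$ with the action \eqref{eqn:action},
which we call the {\em flat cone form}.

\begin{definition}\label{def:AC}
Let $M$ be a connected $7$-manifold with a circle action and an invariant $\Gtwo$ form $\varphi$. We say that
$(M,\varphi)$ is {\em asymptotic to the cone} $(N,\omega)$ if $M$ is obtained, equivariantly, by attaching
$[R,\infty)\x N$ to a compact manifold with boundary $N$, and $|\varphi-\varphi_\omega|\to0$ uniformly as
$r\to\infty$. The norm is that of $dr^2+r^2g_N$, for any metric $g_N$ on~$N$.
\end{definition}

\begin{lemma}\label{lem:straighten}
Suppose that $(M,\varphi)$ is asymptotic to the cone $(N,\omega)$, that $\varphi$ is exact, and that $\omega$ is
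homotopic to $\omega'$. Then there is an invariant $2$-form $\eta'$ on $M$ such that $d\eta'$ is a $\Gtwo$ form
and $\eta'=r^3\omega'$ for large $r$.
\end{lemma}

\begin{proof}
By averaging, $\varphi=d\eta$ with $\eta$ invariant. On the end write
$\eta-r^3\omega=\beta_r+dr\wedge\alpha_r$, where $\alpha_r$ and $\beta_r$ are invariant forms on $N$.
Subtracting from $\eta$ the differential of an invariant $1$-form on $M$ equal to $\int_R^r\alpha_s\,ds$ for
large $r$, we may assume that $\alpha_r=0$ for large $r$. Then
$\bd_r\beta_r=\bd_r\hook(\varphi-\varphi_\omega)$ has norm $o(r^2)$ with respect to $g_N$. So $\beta_r$ has norm
$o(r^3)$ with respect to $g_N$, that is, the form $\beta$ on the end has norm $o(r)$ in the cone metric.

Let $\chi$ be a cut-off function with $\chi(t)=1$ for $t\leq1$ and $\chi(t)=0$ for $t\geq2$. Replace $\eta$, on
$\{r\geq T\}$, by $r^3\omega+\chi(r/T)\beta$. The differential of this form is
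$$
 \varphi_\omega+\chi(r/T)(\varphi-\varphi_\omega)+T^{-1}\chi'(r/T)\,dr\wedge\beta .
$$
The last two terms tend to zero uniformly as $T\to\infty$. Thus for large $T$ we obtain an exact $\Gtwo$ form
whose primitive is $r^3\omega$ for $r\geq2T$.

Now let $\omega^s$, $0\leq s\leq1$, be a path of cone forms from $\omega$ to $\omega'$. Given $\epsilon>0$,
choose a function $s(r)$ which is $0$ for $r\leq3T$, is $1$ for large $r$, and satisfies
$0\leq r\,s'(r)\leq\epsilon$. Put $\eta'=r^3\omega^{s(r)}$ for $r\geq2T$. At radius $r$, the form $d\eta'$
differs from $\varphi_{\omega^{s}}$, $s=s(r)$, by $r^3s'(r)\,dr\wedge\bd_s\omega^s$, which has norm $O(\epsilon)$.
By homogeneity and the compactness of $[0,1]\x N$, it is a $\Gtwo$ form when $\epsilon$ is small.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symplectic and Lagrangian fillings}\label{sec:fillings}
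%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we state the three results from symplectic topology that we need, in the dimension in which we use them.

An {\em exact orbifold filling} of a closed contact manifold $(P,\xi)$ is a compact orbifold $V_0$, with smooth
boundary $P$, together with a $1$-form $\lambda$ such that $d\lambda$ is symplectic, the Liouville vector field
points outwards along $P$, and $\xi=\ker\lambda|_P$. When there are no orbifold points, $V_0$ is called an
{\em exact filling}, or a Liouville filling. We give $S^5\subset\RR^6$ and the unit cotangent bundle $ST^*S^3$
their standard contact structures.

\begin{theorem}[Gironella--Zhou {\cite[Theorems C and D]{GZ}}]\label{th:GZ}
An exact orbifold filling of $S^5$ has no orbifold points, and it is diffeomorphic to the $6$-ball.
An exact orbifold filling of $ST^*S^3$ has no orbifold points.
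\end{theorem}

\begin{theorem}[Kwon--Oba \cite{KwonOba}]\label{th:KO}
An exact filling of $ST^*S^3$ is diffeomorphic to the disc bundle $DT^*S^3$.
\end{theorem}

The {\em standard Legendrian sphere} in $S^5$ is its intersection with the Lagrangian plane $\RR^3$.
An {\em exact Lagrangian filling} of it, in an exact filling $(V_0,\lambda)$ of $S^5$, is a compact connected
Lagrangian $L_0\subset V_0$ which has this sphere as its boundary, is tangent to the Liouville field near the
boundary, and on which $\lambda$ is exact.

\begin{theorem}[Kim--Kwon \cite{KimKwon}]\label{th:KK}
Let $L_0$ be an exact Lagrangian filling of the standard Legendrian sphere in an exact filling of $S^5$.
If the Maslov class of $L_0$ vanishes, then $L_0$ has the integral homology of a point.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The orbit space}\label{sec:orbits}
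%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $M$ be a connected $7$-manifold with a circle action and an invariant closed $\Gtwo$ form $\varphi$. We say
that $(M,\varphi)$ is {\em standard at infinity} if it is asymptotic to the flat cone and $\varphi=\varphi_0$
for large $r$. In that case we denote by $L$ the component of the fixed set of the circle which contains the end
of $\RR^3$. It is a $3$-dimensional submanifold. Continuous deformations of a homomorphism $S^1\to\Gtwo$ are
conjugate to it, so at every point of $L$ the tangent space, with its $3$-form and its circle action, is
isomorphic to the model given by \eqref{eqn:phi0} and \eqref{eqn:action}. If instead the action is free outside
a compact set of $M$, we put $L=\emptyset$.

\begin{lemma}\label{lem:isotropy}
Suppose that $\varphi$ is exact and that $M$ is non-compact. Suppose also that $(M,\varphi)$ is standard at
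infinity, or that the action is free outside a compact set. Then the fixed set of the circle is $L$, and the
action on $M-L$ is free except for finitely many orbits with finite stabilizer.
\end{lemma}

\begin{proof}
Let $g\neq1$ be an element of the circle. It is a non-trivial isometry of the connected manifold $M$, so its
differential at a fixed point is not the identity. By (F2), each component $A$ of the fixed set of $g$ has
dimension $1$ or $3$, and in the second case $\varphi|_A$ is a volume form. Since $\varphi$ is exact, a
$3$-dimensional component is not compact. It must then contain the end of $\RR^3$, so it contains $L$ as an open
and closed subset, and $A=L$. We have proved that
\begin{equation}\label{eqn:line}
 \text{if $g\neq1$ fixes a point $x\notin L$, then $g$ fixes only a line in $T_xM$.}
\end{equation}

Suppose that $x\notin L$ is fixed by the whole circle. By (F2), the circle acts on $T_xM=\RR\oplus\CC^3$ with
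integer weights $a,b,c$ such that $a+b+c=0$. By \eqref{eqn:line} none of them is zero. Three numbers $\pm1$
cannot add up to zero, so one of the weights, say $a$, has $|a|\geq2$. Then $g=e^{2\pi i/a}$ contradicts
\eqref{eqn:line}.

Thus a point $x\notin L$ has finite stabilizer. This stabilizer fixes the vector $K_x\neq0$, and by
\eqref{eqn:line} it acts freely on $K_x^\perp-\{0\}$. By the slice theorem, all the nearby orbits are free.
Near a point of $L$ the action is free off $L$, by the linear model. The non-free orbits of $M-L$ lie in a
compact set and do not accumulate anywhere, so there are finitely many.
\end{proof}

The $2$-form
$$
 \sigma=K\hook\varphi
$$
is closed and invariant, and by (F1) its kernel is spanned by $K$ wherever $K\neq0$. In the situation of
Lemma~\ref{lem:isotropy}, it therefore defines a symplectic form on $(M-L)/S^1$, which is an orbifold with
finitely many singular points. If $\varphi=d\eta$ with $\eta$ invariant, then
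\begin{equation}\label{eqn:lambda}
 \lambda=-K\hook\eta
\end{equation}
is an invariant primitive of $\sigma$. It satisfies $\lambda(K)=0$, so it descends to the quotient, and it
vanishes along $L$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local model around the fixed set}\label{sec:local}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The orbit space $V=M/S^1$ has no preferred smooth structure along $L$, and the form $\sigma$ vanishes there.
In this section we put a smooth structure on $V$ near $L$ and correct the form. We assume that $\varphi$ is a
closed invariant $\Gtwo$ form, standard at infinity, such that
\begin{itemize}
\item[(H1)] the fixed set is $L$, and the action on $M-L$ is free except for finitely many orbits with finite
stabilizer;
\item[(H2)] $\sigma=d\lambda$ for an invariant $1$-form $\lambda$ with $\lambda(K)=0$, whose pull-back to $L$ is
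exact.
\end{itemize}
By Lemma~\ref{lem:isotropy} and \eqref{eqn:lambda}, both conditions hold when $\varphi$ is exact.

\begin{proposition}\label{prop:local}
Under these assumptions, the orbifold structure of $V-L$ extends to $V$, in such a way that $V$ is smooth near
$L$ and $L$ is a submanifold. There is a $1$-form $\widetilde\lambda$ on $V$ such that:
\begin{enumerate}
\item $\widetilde\sigma=d\widetilde\lambda$ is symplectic, and it is equal to $\sigma$ outside a tubular
neighbourhood of $L$;
\item the pull-back of $\widetilde\lambda$ to $L$ is zero;
\item outside a compact set, $(V,L,\widetilde\lambda)$ agrees with
$\big(\RR^6,\RR^3,\frac12\sum(p_j\,dy_j-y_j\,dp_j)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi\colon\mathcal N\to L$ be the normal bundle. Since the metric is flat at infinity, the exponential map
identifies a disc bundle $\{|x|<\varrho\}\subset\mathcal N$ equivariantly with a neighbourhood of $L$ in $M$.
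Let $\delta_t$ be multiplication by $t$ in the fibers, and let $E$ be the Euler vector field. We write $Kx$ for
the infinitesimal action on a normal vector $x$. Define
$$
 \mu\colon\mathcal N\to T^*L,\qquad \mu(x)=\tfrac12\,\varphi_{\pi(x)}(Kx,x,\,\cdot\,)\big|_{TL}.
$$
By \eqref{eqn:flatquotient}, on each fiber $\mu$ is the Hopf map \eqref{eqn:hopf}. So it induces a homeomorphism
$\mathcal N/S^1\to T^*L$ which is a diffeomorphism off the zero section. We use it to define the smooth structure
of $V$ near $L$. Put $\lambda_0=\mu^*\lambda_\can$, where $\lambda_\can$ is the tautological $1$-form of $T^*L$.
Note that $\delta_t^*\lambda_0=t^2\lambda_0$.

We now compare $\sigma$ with $d\lambda_0$. For $w\in T_x\mathcal N$ we have
$$
 \delta_t^*(E\hook\sigma)(w)=t^2\,\varphi_{tx}\big(Kx,\,x,\,d\delta_t(w)\big),
$$
where $Kx$ and $x$ are regarded as vertical vectors, and $d\delta_0(w)=d\pi(w)$. Hence
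$t^{-2}\delta_t^*(E\hook\sigma)$ extends smoothly to $t=0$, with value $2\lambda_0$. Let
$$
 \lambda_1=\int_0^1\delta_t^*(E\hook\sigma)\,\frac{dt}{t}.
$$
This form is invariant and $\lambda_1(K)=0$. By Cartan's formula,
$d\lambda_1=\sigma-\delta_0^*\sigma=\sigma$. Moreover,
\begin{equation}\label{eqn:limit}
 \epsilon^{-2}\delta_\epsilon^*\lambda_1=\int_0^1(\epsilon t)^{-2}\delta_{\epsilon t}^*(E\hook\sigma)\;t\,dt
 \ \longrightarrow\ \lambda_0\qquad\text{as }\epsilon\to0 .
\end{equation}
Over the end of $L$ we have $\lambda_1=\lambda_0$, by \eqref{eqn:flatquotient}. So the convergence in
\eqref{eqn:limit} is uniform on $\{|x|\leq3\}$, together with all derivatives.

The form $\lambda-\lambda_1$ is closed and its pull-back to $L$ is exact. Thus it equals $df$ on the disc bundle,
and $f$ is invariant because $df(K)=0$. After subtracting from $\lambda$ the differential of an invariant cut-off
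of $f$, we may assume that $\lambda=\lambda_1$ on $\{|x|\leq\varrho/2\}$. Let $\kappa$ be a function with
$\kappa(t)=0$ for $t\leq1$ and $\kappa(t)=1$ for $t\geq2$. For $\epsilon<\varrho/6$ define
$$
 \lambda^\epsilon=\lambda_0+\kappa(|x|/\epsilon)(\lambda_1-\lambda_0)
$$
on $\{|x|\leq\varrho/2\}$, and $\lambda^\epsilon=\lambda$ elsewhere. This form descends to a smooth form on $V$,
equal to $\lambda_\can$ near $L$. By \eqref{eqn:limit},
\begin{equation}\label{eqn:limit2}
 \epsilon^{-2}\delta_\epsilon^*\,d\lambda^\epsilon\ \longrightarrow\ d\lambda_0
 \qquad\text{uniformly on }\{1\leq|x|\leq3\},
\end{equation}
and the two sides agree outside a fixed compact set. Therefore, for small $\epsilon$, the form
$\widetilde\sigma=d\lambda^\epsilon$ is symplectic on the quotient of $\{\epsilon\leq|x|\leq2\epsilon\}$. On the
rest of $V$ it is equal to $d\lambda_\can$ or to $\sigma$.

Outside a large ball, $(V,L,\widetilde\sigma)$ agrees with $(\RR^6,\RR^3,\sum dp_j\wedge dy_j)$. This region is
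simply connected, so on it $\lambda^\epsilon=\frac12\sum(p_j\,dy_j-y_j\,dp_j)+dh$ for a function $h$. The function
$h$ is constant on the end of $L$, which is connected, and we take this constant to be zero. Subtracting from
$\lambda^\epsilon$ the differential of a cut-off of $h$, we obtain $\widetilde\lambda$.
\end{proof}

The positivity of $\varphi$ on $L$ has the following consequence.

\begin{lemma}\label{lem:maslov}
Suppose that $V$ has no orbifold points and is diffeomorphic to $\RR^6$. If $\epsilon$ is small enough in the
construction above, then the Lagrangian $L\subset(V,\widetilde\sigma)$ has Maslov class zero.
\end{lemma}

\begin{proof}
Let $U\subset V$ be the image of $\{|x|\leq2\epsilon\}$. On $V-U$ we have $\widetilde\sigma=\sigma$. Identifying
the tangent spaces of $V-U$ with $K^\perp$, we get from (F1) a compatible almost complex structure and a
trivialization $\Omega$ of the canonical bundle, with $\mathrm{Re}\,\Omega=\varphi|_{K^\perp}$. Since $L$ has
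codimension $3$, the space $V-U$ is simply connected. So $\Omega$ is homotopic to the restriction of a
trivialization over $V$. Consequently, a loop of Lagrangian planes in $V-U$ on which $\mathrm{Re}\,\Omega$ never
vanishes has Maslov index zero.

The group $H_1(L;\ZZ)$ is finitely generated, so it suffices to treat one loop $c$ in $L$, for all small
$\epsilon$. Choose a unit normal field $s$ along $c$, and consider the annulus $\mu(ts)$, $0\leq t\leq3$, in
$T^*L$. Choose along it a continuous family $\Pi$ of planes which are Lagrangian for $d\lambda_\can$, transverse
to the fibers, and equal to $TL$ at $t=0$. This is possible because at each point such planes form an affine
space. The form $\epsilon^{-2}\delta_\epsilon^*\widetilde\sigma$ is equal to $d\lambda_\can$ for $t\leq1$. By
\eqref{eqn:limit2}, there are continuous families $\Pi^\epsilon$ of planes which are Lagrangian for this form,
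agree with $\Pi$ at $t=0$, and converge to $\Pi$ as $\epsilon\to0$. Then $\delta_\epsilon(\Pi^\epsilon)$ is a
homotopy of loops of $\widetilde\sigma$-Lagrangian planes. It starts at $TL|_c$, and it ends at a loop
$\Pi'$ based along the image of $3\epsilon s$, which lies in $V-U$.

Lift the planes $\Pi^\epsilon$, at $t=3$, to planes in $T\mathcal N$ along $3s$ which are transverse to the
fibers, uniformly in $\epsilon$. Their images under $\delta_\epsilon$ are lifts of $\Pi'$, and they converge to
$TL|_c$ as $\epsilon\to0$. Along $3\epsilon s$, the unit vector $K/|K|$ converges to a vector normal to $L$.
Hence the lifts of $\Pi'$ to $K^\perp$ also converge to $TL|_c$. Since $\varphi$ is a volume form on $L$, it follows
that $\mathrm{Re}\,\Omega$ does not vanish on $\Pi'$ for small $\epsilon$. Thus $c$ has Maslov index zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
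\section{Topology of manifolds asymptotic to the flat cone}\label{sec:flat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now recover the topology of $M$ from that of the pair $(V,L)$.

\begin{proposition}\label{prop:ball}
Let $\varphi$ be a closed invariant $\Gtwo$ form on $M$ which is standard at infinity and satisfies
{\rm (H1)} and {\rm (H2)}. Then the action on $M-L$ is free, $L$ has the integral homology of a point, and $M$
is diffeomorphic to $\RR^7$.
\end{proposition}

\begin{proof}
Take $\widetilde\lambda$ as in Proposition~\ref{prop:local}. Let $V_0\subset V$ be the compact region bounded by a
large round sphere in $\RR^6$, and let $L_0=L\cap V_0$. Then $V_0$ is an exact orbifold filling of $S^5$. By
Theorem~\ref{th:GZ}, it is a smooth $6$-ball. The local groups of $V-L$ are the stabilizers of the action, so the
action on $M-L$ is free. The submanifold $L_0$ is an exact Lagrangian filling of the standard Legendrian sphere.
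By Lemma~\ref{lem:maslov} and Theorem~\ref{th:KK}, it has the integral homology of a point.

The space $V_0-L_0$ is simply connected, by general position. As $L_0$ is oriented by $\varphi$, the Thom
isomorphism gives $H_k(V_0,V_0-L_0)\cong H_{k-3}(L_0)$. So $V_0-L_0$ has the homology of $S^2$, generated by a
normal sphere of $L_0$. By Whitehead's theorem, the inclusion of this sphere in $V_0-L_0$ is a homotopy equivalence.

Let $W\subset M$ be the preimage of $V_0$. The map $W-L_0\to V_0-L_0$ is a principal circle bundle, and the
preimage of a normal $2$-sphere is a normal $3$-sphere of $L_0$ in $W$. Hence the inclusion of this $3$-sphere in
$W-L_0$ is a homotopy equivalence. In particular $W$ is simply connected, since $L_0$ has codimension $4$.
The groups $H_k(W,W-L_0)\cong H_{k-4}(L_0)$ vanish for $k\neq4$. For $k=4$ the group is generated by a normal
disc, whose boundary generates $H_3(W-L_0)$. The exact sequence of the pair shows that $W$ is acyclic, and so it is
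contractible.

The boundary of $W$ is a hypersurface $|y|^2+\frac14|z|^4=\mathrm{const}$ in $\RR^7$, which is diffeomorphic to
$S^6$. By the $h$-cobordism theorem \cite{Milnor}, $W$ is diffeomorphic to the $7$-ball. Finally, $M$ is the union
of $W$ and an open collar.
\end{proof}

\begin{theorem}\label{th:flat}
Let $M$ be a connected $7$-manifold with a circle action and an invariant exact $\Gtwo$ form $\varphi$. Suppose
that $(M,\varphi)$ is asymptotic to a cone $(S^6,\omega)$, where the circle acts on $S^6$ by \eqref{eqn:action}
and $\omega$ is homotopic to the flat cone form. Then $M$ is diffeomorphic to $\RR^7$. Moreover, the fixed set of
the circle is an associative $3$-fold with the integral homology of a point, and the action is free on its
complement.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:straighten}, the manifold $M$, with the same action, has an invariant exact $\Gtwo$ form which is
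standard at infinity. This form satisfies (H1) by Lemma~\ref{lem:isotropy}, and it satisfies (H2) by
\eqref{eqn:lambda}. So Proposition~\ref{prop:ball} applies. The fixed set is associative for $\varphi$ by (F2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cone over $S^3\x S^3$}\label{sec:S3S3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $N=S^3\x S^3$ as $\SU(2)^3/\Delta\SU(2)$, where $\Delta$ denotes the diagonal. The homogeneous nearly
K\"ahler structure on $N$ gives a conical torsion-free $\Gtwo$ form $d(r^3\omega_{NK})$, with $\omega_{NK}$
invariant under $\SU(2)^3$ (see \cite{BryantSalamon,AW}). Let $T\subset\SU(2)$ be the circle of diagonal matrices.
Its action on $N$ through the first factor is free, and we call it the {\em Hopf action}. Thus $\omega_{NK}$ is a
cone form for the Hopf action.

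\begin{lemma}\label{lem:contact}
The $1$-form $\alpha=-K\hook\omega_{NK}$ descends to a contact form on $P=T\backslash N$, and $(P,\ker\alpha)$ is
isomorphic to $ST^*S^3$ with its standard cooriented contact structure.
\end{lemma}

\begin{proof}
The form $\alpha$ is invariant and $\alpha(K)=0$. By (F1), $d(r^3\alpha)=K\hook d(r^3\omega_{NK})$ is symplectic on
$(0,\infty)\x P$, so $\alpha$ is a contact form. The last two factors $\SU(2)\x\SU(2)$ act transitively on $P$ and
preserve $\alpha$. Since $[t,1,1]=[1,t^{-1},t^{-1}]$ in $N$, the stabilizer of the base point of $P$ is $\Delta T$.

The same group acts on $S^3=\SU(2)$ by left and right translations. The induced action on $ST^*S^3$ is transitive,
it has stabilizer $\Delta T$, and it preserves the tautological form. So $P$ is equivariantly diffeomorphic to
$ST^*S^3$. The isotropy representation of $\Delta T$ is the sum of a trivial line and two non-trivial planes, and
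hence the invariant $1$-forms form a line. Therefore $\alpha$ is a non-zero multiple of the tautological form.
Composing with the fiberwise antipodal map if necessary, we may assume that the multiple is positive.
\end{proof}

\begin{theorem}\label{th:S3S3}
Let $\omega$ be a cone form on $S^3\x S^3$, with the Hopf action, which is homotopic to $\omega_{NK}$. There is no
$7$-manifold with a circle action and an invariant exact $\Gtwo$ form which is asymptotic to the cone
$(S^3\x S^3,\omega)$.
\end{theorem}

\begin{proof}
Suppose that $M$ is such a manifold. By Lemma~\ref{lem:straighten}, it has an invariant $2$-form $\eta$ such that
$d\eta$ is a $\Gtwo$ form and $\eta=r^3\omega_{NK}$ for large $r$. Let $W\subset M$ be the compact region bounded
by a large level set of $r$. By Lemma~\ref{lem:isotropy} the circle has no fixed points, and $V_0=W/S^1$ is an
orbifold with isolated singularities. The form $\lambda$ of \eqref{eqn:lambda} is a primitive of its symplectic
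form, and $\lambda=r^3\alpha$ near the boundary. The Liouville field there is $\frac13r\bd_r$. By
Lemma~\ref{lem:contact}, $V_0$ is an exact orbifold filling of $ST^*S^3$.

By Theorem~\ref{th:GZ} the action on $W$ is free, so $W\to V_0$ is a principal circle bundle. By
Theorem~\ref{th:KO} we have $H^2(V_0;\ZZ)=0$, and this bundle is trivial. Then $\bd W=S^3\x S^3$ is diffeomorphic
to $S^1\x P$, which is absurd.
\end{proof}

\begin{remark}
Exactness cannot be omitted from Theorem~\ref{th:S3S3}. The torsion-free $\Gtwo$ form of Bryant and Salamon
\cite{BryantSalamon} on $S^3\x\RR^4$ is invariant under $\SU(2)^3$ and is asymptotic to the cone
$(S^3\x S^3,\omega_{NK})$. Its integral over the zero section is positive.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Laplacian solitons and the $h$-principle}\label{sec:applications}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

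A {\em Laplacian soliton} is a closed $\Gtwo$ form $\varphi$ such that
$\Delta_\varphi\varphi=c\,\varphi+\mathcal L_X\varphi$, for a constant $c$ and a vector field $X$. It is
{\em shrinking} if $c<0$, and {\em expanding} if $c>0$. Asymptotically conical solitons are the expected models for
the formation and the smoothing of conical singularities in Bryant's Laplacian flow \cite{Bryant}; examples of
cohomogeneity one are given in \cite{HN}.

\begin{corollary}\label{cor:solitons}
Let $(M,\varphi)$ be a shrinking or expanding Laplacian soliton, with $\varphi$ invariant under a circle action.
If it is asymptotic to one of the cones in Theorem~\ref{th:flat}, then $M$ is diffeomorphic to $\RR^7$. It cannot
be asymptotic to any of the cones in Theorem~\ref{th:S3S3}.
\end{corollary}

\begin{proof}
Since $\varphi$ is closed, the soliton equation reads $c\,\varphi=d(d^*\varphi-X\hook\varphi)$. As $c\neq0$, the
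form $\varphi$ is exact.
\end{proof}

Next, we turn to the $h$-principle. Choose a free orbit of the action \eqref{eqn:action}, and a closed invariant
tubular neighbourhood $S^1\x D^6$ of it, disjoint from $\RR^3$. For $k\geq1$, let $P_k$ be the connected sum of $k$
copies of $S^3\x S^3$ with an open ball removed. Replacing $S^1\x D^6$ by $S^1\x P_k$, we obtain a manifold $M_k$
with a circle action. The fixed set is still $\RR^3$, and the action is free elsewhere.

\begin{proposition}\label{prop:hprinciple}
On $M_k$ there are an invariant $\Gtwo$ form and an invariant exact $3$-form, each of which is equal to
$\varphi_0$ outside $S^1\x P_k$. However, $M_k$ has no invariant closed $\Gtwo$ form which is equal to $\varphi_0$
outside a compact set.
\end{proposition}

\begin{proof}
An invariant primitive of $\varphi_0$ can be extended invariantly over $S^1\x P_k$, and this gives the exact form.
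For the $\Gtwo$ form, extend the metric invariantly over $S^1\x P_k$. The bundle $\RR\oplus TP_k$ is spin, and its
spinor bundle is real of rank $8$. Unit sections of the latter, up to sign, correspond to the invariant $\Gtwo$
forms on $S^1\x P_k$ with the given metric and orientation. Near $\bd P_k=S^5$, the form $\varphi_0$ is given by
such a section. This section extends over $P_k$, because $8>6$.

The Mayer--Vietoris sequence gives $H^2(M_k;\RR)=0$ and $b_3(M_k)=2k$. Suppose that $\varphi$ is an invariant
closed $\Gtwo$ form on $M_k$, standard at infinity. Condition (H1) holds by construction, with $L=\RR^3$. Since
$H^2(M_k;\RR)=0$, the form $\sigma=K\hook\varphi$ has an invariant primitive $\lambda$. We have
$d(\lambda(K))=-K\hook\sigma=0$ and $K$ vanishes on $L$, so $\lambda(K)=0$. The pull-back of $\lambda$ to
$L=\RR^3$ is closed, hence exact. Thus (H2) holds as well. By Proposition~\ref{prop:ball}, $M_k$ is diffeomorphic to
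$\RR^7$, which contradicts $b_3(M_k)=2k$.
\end{proof}

\end{document}
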